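\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\DeclareMathOperator*{\avg}{avg}

\title{Nearly Optimal Depth Bounds\\ for Comparator Networks Computing Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many layers of comparators of arity $k$ are needed to sort $n$ numbers, or just to find their median. On Boolean inputs the second task is the computation of majority. For large $k$, the known bounds for sorting are $2\log_k n$ from below and $(48+o(1))\log_k n$ from above, up to additive constants.

We prove that, as $k$ grows, finding the median already requires depth $(3-o(1))\log_k n$. In particular, this holds for every sorting network. We also prove the bound $(3-o(1))\log_2 n$ for median networks made of ordinary comparators, improving the constant $2.41$ obtained by Yao in 1980.

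For large $k$ the lower bound for the median is within a factor $7/6$ of the truth: we construct an explicit median network of depth $(7/2+o(1))\log_k n$. It gives an explicit circuit of the same depth that computes the majority of $n$ bits from majorities of $k$ bits.
\end{abstract}

\section{Introduction}

A comparator of arity $k$ sorts $k$ numbers, and a comparator network is a sequence of layers of disjoint comparators. The network is sorting if its output is always ordered. It is a \emph{median network} if one fixed output always holds the median. On Boolean inputs a median network is a monotone circuit for majority, and this is the standard way to obtain explicit circuits of this kind.

For $k=2$, Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that the optimal depth for both tasks is $\Theta(\log n)$. The constant is unknown. Yao~\cite{Yao} obtained a lower bound of about $2.41\log_2 n$ in his study of selection networks. For sorting, Kahale et al.~\cite{Kahale} raised it to about $3.27\log_2 n$. We know of no published improvement of Yao's constant for the median.

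Larger comparators were proposed by Knuth~\cite[Problem 5.3.4.54]{Knuth}. Parker and Parberry~\cite{PP} sort with them in depth $4\log_k^2 n$. Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP2}, whose paper is the starting point of this one, reduced this to $(2+o(1))\log_k^2 n$ for superpolylogarithmic $k$. They asked for shallower explicit constructions, both for sorting and for majority. Chv\'atal~\cite{Chvatal}, implementing a proposal of Ajtai, Koml\'os and Szemer\'edi, achieves depth $(48+o(1))\log_k n+115$ as $k\to\infty$. The lower bound known for sorting is $2\log_k n-O(1)$~\cite{DKP1}.

A useful benchmark is Valiant's probabilistic construction~\cite{Valiant}, run with gates $\MAJ_k$ that compute the majority of $k$ bits. It spends about $2\log_k n$ layers to amplify a bias of $1/n$ to a constant, and about $\log_k n$ more to push the error below $2^{-n}$. The resulting formula has depth $(3+o(1))\log_k n$. It is not explicit, and it is not a comparator network.

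\paragraph*{Our results.}
The main result shows that comparator networks cannot beat this benchmark.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are $k_0$ and $c$ such that the following holds for $k=2$ and for all $k\ge k_0$. If a network of comparators of arity at most $k$ selects the $r$th largest of $n$ numbers, where $r\le\lceil n/2\rceil$, then its depth is at least
\[
(1-\eps)\log_k(nr^2)-c .
\]
\end{theorem}

For $r=\lceil n/2\rceil$ the leading constant is $3$. Thus, for a large constant $d$, a sorting network of depth $d$ needs arity $n^{(3-o(1))/d}$, while~\cite{DKP1} gives the exponent $1/\lceil d/2\rceil$. For $k=2$ the theorem improves the bound for the median, though not the bound of~\cite{Kahale} for sorting.

The second result nearly matches the first.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there is $k_0$ such that for all $k\ge k_0$ and all $n$ there is a median network with comparators of arity at most $k$ and depth at most $(7/2+\eps)\log_k n+18$. For fixed $k$ it can be constructed in polynomial time.
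\end{theorem}

Every output of a comparator of arity at most $k/2$ is a $\MAJ_k$ gate with some constant inputs. Hence the same depth bound holds for explicit $\MAJ_k$-circuits for $\MAJ_n$, with $O(n)$ gates per layer.

The lower bound uses an adversary who keeps many elements from being compared with each other. Adversaries of this type appear in the work of Plaxton and Suel~\cite{PS}, and the notion of access from~\cite{DKP1} is closely related. Our new tool is a random input in which every comparator adds its own small shift to all the inputs that feed it. For $k=2$ we also use the argument behind Khrapchenko's bound~\cite{Khrapchenko}. The construction takes from~\cite{AKS,Paterson,Chvatal} the idea of grouping wires into bags in which misplaced elements are increasingly rare. Expanders were used for selection networks by Pippenger~\cite{Pippenger}. The small constant comes from analyzing one layer at a time, by means of three moments of the number of ones in a comparator.

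Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms without a base are binary.

\subsection{Comparator Networks}

A network of depth $d$ has $n$ \emph{wires} on each of the \emph{levels} $0,\dots,d$. Layer $t$ partitions the wires of level $t-1$ into comparators of size at most $k$, where size $1$ is allowed. Each comparator writes its input values in sorted order on its output wires, which belong to level $t$. We number the outputs of a comparator starting from the largest. A \emph{path} may go from any input of a comparator to any of its outputs. The \emph{cone} of a comparator consists of the comparator itself and of all wires and comparators that have a path to it.

Comparators commute with monotone maps of the values. So a wire always holds the $r$th largest input if and only if, on Boolean inputs, it equals $1$ exactly when there are at least $r$ ones. By monotonicity it is enough to check this on inputs with $r-1$ or $r$ ones. In a construction we may feed the constants $0$ and $1$ to comparators. They go to the extreme outputs, so they can be removed afterwards at no cost.

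\begin{theorem}[\cite{PP}]\label{thm:pp}
If $n$ is a power of $k$, there is a sorting network with comparators of arity $k$ and depth at most $4\log_k^2 n$.
\end{theorem}

\subsection{Ramanujan Graphs}

Decomposing a bipartite Ramanujan multigraph into perfect matchings gives the following.

\begin{theorem}[\cite{MSS,Cohen}]\label{thm:ram}
For all $q\ge3$ and $M\ge1$ there are $M\times M$ permutation matrices $\Pi_0,\dots,\Pi_{q-1}$ whose sum $H$ satisfies $\|Hv\|_2\le2\sqrt q\,\|v\|_2$ for every vector $v$ with zero sum. For fixed $q$ they can be found in polynomial time.
\end{theorem}

\section{Lower Bound}\label{sec:lower}

Throughout this section we fix a network of depth $d$ whose output wire $o$ holds the $r$th largest input.

\subsection{Proof Strategy}

Let $P(w)$ be the number of paths from a wire $w$ to $o$. Tracing paths backwards from $o$, we see that
\begin{equation}\label{eq:paths}
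\sum_{w\text{ on level }t}P(w)\le k^{d-t}.
\end{equation}
We will show that a typical input needs about $r^2$ paths to $o$.

A \emph{configuration} on level $t$ assigns $0$, $1$ or $*$ to each wire of this level. A \emph{completion} replaces the stars by arbitrary bits. The \emph{mass} of a configuration is the number of ones plus half the number of stars. An \emph{$(N,p)$-configuration} is a configuration such that
\begin{itemize}
\item every completion is produced by the network on some Boolean input;
\item the mass differs from $r-\frac12$ by at most $\frac12$;
\item there are $N$ stars, and all of them are on wires with $P(w)\le p$.
\end{itemize}
Suppose $N\ge2$. For any star we can set the other stars so that there are exactly $r-1$ ones. The remaining star then determines $o$. Hence $P(w)\ge1$ for every wire with a star.

The next lemma says that $p$ can be made to decrease almost as fast as $N^2$.

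\begin{lemma}\label{lem:phase}
For every $\eps>0$ there are $k_0$ and $c$ such that the following holds for $k=2$ and for $k\ge k_0$. If there is an $(N,p)$-configuration on level $t$ with $N\ge k^c$, then on some level $t'>t$ there is an $(N',p')$-configuration with $N'\ge2$ and
\[
\frac{p'}{N'^2}\le k^{\eps(t'-t)}\,\frac{p}{N^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $r=1$ use the trivial bound $k^d\ge n$. Let $r\ge2$. By~\eqref{eq:paths}, more than half of the inputs satisfy $P(w)\le2k^d/n$. Put stars on $r$ of them, ones on $\lfloor r/2\rfloor$ other inputs, and zeros elsewhere. This is an $(r,2k^d/n)$-configuration. Apply Lemma~\ref{lem:phase} until we reach an $(N,p)$-configuration with $2\le N<k^c$. Since $p\ge1$,
\[
k^{-2c}\le\frac p{N^2}\le k^{\eps d}\cdot\frac{2k^d}{nr^2}.
\]
Thus $(1+\eps)d\ge\log_k(nr^2)-2c-1$.
\end{proof}

Lemma~\ref{lem:phase} is proved in two steps. First we obtain the required trade-off for an adversary who may change the mass freely. Then we repair the mass by a small global bias of the input. The difficulty is that even a small bias could send the stars to quite different wires. To prevent this, we give each comparator its own random shift of the inputs in its cone, which hides the global bias from it. The squared size of this shift is proportional to the number of paths from the comparator to $o$. With this choice the total variance at each input stays bounded, and the shifts are just large enough.

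\subsection{Local Rules}

A \emph{weight function} is a positive function $Q$ on wires such that all inputs of a comparator $C$ have the same weight $Q(C)$, and the weights of its outputs sum to at most $Q(C)$. Weights do not increase along paths. By induction on the level,
\begin{equation}\label{eq:kraft}
\text{the wires of any one level reachable from $w$ have total weight at most $Q(w)$.}
\end{equation}

Suppose a comparator receives $a$ ones and $g$ stars. We call its outputs $a+1,\dots,a+g$ \emph{open}. A \emph{rule} for the comparator replaces some of the stars by constants, leaving at most one star, and then sorts in the order $0<*<1$. It may depend only on the inputs of this comparator and on its own independent random coins. Note that a rule can put the remaining star on any open output.

Rules for several layers carry a configuration $X$ to a random configuration on a later level. Each star follows a path until it is replaced. Every completion of the new configuration is produced by the network from some completion of $X$. Replacing a star changes the mass by $\pm\frac12$, and nothing else changes it. Finally, what happens at a comparator depends only on the part of $X$ and the coins in its cone.

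\begin{lemma}\label{lem:block}
Let $\eps>0$, let $s$ be large enough in terms of $\eps$, and let $k$ be either $2$ or large enough in terms of $s$. Let $Q$ be a weight function. Let $X$ be a random configuration on level $t\le d-s$ that has $\mu$ stars in expectation, always on wires of weight at most $\pi$. Then there are rules for layers $t+1,\dots,t+s$ and a number $\pi'\in[\pi k^{-2s},\pi]$ such that the expected number $\mu'$ of stars on level $t+s$ with weight at most $\pi'$ satisfies
\[
\frac{\mu'^2}{\pi'}\ge k^{-\eps s}\,\frac{\mu^2}{\pi}.
\]
\end{lemma}

This lemma makes no claim about the mass. We prove it in Sections~\ref{sec:large} and~\ref{sec:two}, after deducing Lemma~\ref{lem:phase} from it.

\subsection{Proof of Lemma~\ref{lem:phase}}

We may assume that $\eps\le1$, and it is enough to prove the lemma with $20\eps$ in place of $\eps$. Take $s\ge1/\eps$ for which Lemma~\ref{lem:block} holds, and put
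\[
T=s^2,\qquad \Lambda=T\log k+2,\qquad \rho=(256\,T^2k^{3s})^{-2}.
\]
We take $s$ so large that $(6s\Lambda)^2\le k^{\eps s}$ and $32\cdot81/\rho\le k^{8s}$ for all $k\ge2$.

Every star has a path to $o$, so $N\le k^{d-t}$ by~\eqref{eq:paths}. Hence for $c\ge T$ at least $T$ layers remain. We consider only the next $T$ layers and renumber the levels so that $t=0$. For a wire $w$ on level $\tau$ let
\[
Q(w)=\frac{P(w)}{2p}+\frac{k^{-\tau}}2 .
\]
This is a weight function. The stars start on wires with weights in $[1/2,1]$, and they can only reach weights in $[k^{-T}/2,1]$.

\paragraph*{The random input.}
For each comparator $C$ let $\eta_C$ have density $\frac12e^{-|x|}$. For each star $i$ let $\xi_i$ be uniform in $[-8T,8T]$. All these variables are independent. For a real parameter $\theta$ put
\[
x_i=\theta+\xi_i+\sum_{C\text{ reachable from }i}\sqrt{Q(C)}\,\eta_C .
\]
Independently of everything else, star $i$ is kept with probability $\sqrt\rho$. Otherwise it is replaced by $1$ if $x_i>0$, and by $0$ if not. We write $\E_\theta$ for the expectation. We need two facts.

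First, fix any rules, and let $F\ge0$ be a function of the inputs and the coins of a comparator $C$. Then
\begin{equation}\label{eq:smooth}
\E_{\theta'}F\le\exp\Bigl(|\theta'-\theta|/\sqrt{Q(C)}\Bigr)\,\E_\theta F .
\end{equation}
Indeed, all $x_i$ in the cone of $C$ depend on $\theta$ and $\eta_C$ only through $\theta+\sqrt{Q(C)}\,\eta_C$. The density of this sum changes by at most the stated factor.

Second, let $W(\theta)$ be the expected change of the mass caused by the above replacement. By symmetry $W(0)=0$. Each $\eta_C$ has variance $2$, so by~\eqref{eq:kraft} the sum in the definition of $x_i$ has variance at most $2T$. By Chebyshev's inequality its absolute value is at most $8T-1$ with probability at least $1/2$. So for $|\theta|\le1$ the density of $x_i$ at zero is at least $1/(32T)$. Therefore
\begin{equation}\label{eq:slope}
W'(\theta)\ge\frac N{64T}\qquad\text{for }|\theta|\le1 .
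\end{equation}

\paragraph*{The invariant.}
We choose the rules in blocks, where block $j$ consists of the layers $t_j+1,\dots,t_{j+1}$. Some blocks will be called \emph{full}, and these have exactly $s$ layers. We also choose numbers $\theta_j$ and $\pi_0\ge\pi_1\ge\cdots$ with the following properties.
\begin{enumerate}
\item[(a)] For $\theta=\theta_j$, the expected mass on level $t_j$ equals the mass of the given $(N,p)$-configuration.
\item[(b)] All stars on level $t_j$ have weights in $[\pi_j/2,\pi_j]$. For $\theta=\theta_j$ their expected number $\nu_jN$ satisfies
\[
\frac{\rho}{81}\,k^{-2\eps sf_j}\le\frac{\nu_j^2}{\pi_j}\le\rho,
\]
where $f_j$ is the number of full blocks so far.
\end{enumerate}
We start with $t_0=0$, $\theta_0=0$, $\pi_0=1$ and $\nu_0=\sqrt\rho$. We add blocks as long as $t_j\le T-s$.

\paragraph*{Choosing the rules of a block.}
Put $\alpha_j=\sqrt{\pi_j}\,k^{-3s}$. Call a wire or a comparator \emph{light} if its weight is at most $\alpha_j^2$. No star on level $t_j$ is on a light wire. Apply Lemma~\ref{lem:block} to the configuration on level $t_j$ for $\theta=\theta_j$, with $\mu=\nu_jN$ and $\pi=\pi_j$. It gives rules and numbers $\mu',\pi'$. Note that $\mu'^2\ge k^{-3s}\mu^2$.

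If, in expectation, at least half of the $\mu'$ stars are on wires that are not light, put $t_{j+1}=t_j+s$ and call the block full. These stars are our \emph{candidates}, and their weights are at most $\pi'$. Otherwise there is a level $t_{j+1}\in(t_j,t_j+s]$ on which at least $\mu'/(2s)$ stars, in expectation, enter a light wire for the first time. In this case these stars are the candidates, and their weights are at most $\alpha_j^2$. In both cases a fraction at least $1/\Lambda$ of the candidates have weights in one range $[\pi_{j+1}/2,\pi_{j+1}]$, where $\pi_{j+1}$ is at most the stated bound on their weights.

Now modify the rules. A comparator replaces by $0$ any star that it would put on a light wire before level $t_{j+1}$. Light wires lead only to light comparators, so the inputs of all other comparators stay the same, and no candidate is lost. On level $t_{j+1}$ we likewise keep only the stars with weights in the chosen range. Let $\nu N$ be their expected number for $\theta=\theta_j$. Since $(6s\Lambda)^2\le k^{\eps s}$, we get
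\[
\frac{\nu^2}{\pi_{j+1}}\ge9k^{-2\eps s}\,\frac{\nu_j^2}{\pi_j}\ \text{ for a full block},
\qquad
\frac{\nu^2}{\pi_{j+1}}\ge9\,\frac{\nu_j^2}{\pi_j}\ \text{ otherwise}.
\]
If $\nu^2/\pi_{j+1}>\rho/9$, the last layer of the block also discards stars at random, so that this ratio becomes exactly $\rho/9$. Whatever $\theta$ is, no star enters a light comparator of the block.

\paragraph*{Restoring the mass.}
Let $D_j(\theta)$ be the expected change of the mass in block $j$. For $\theta=\theta_j$ at most $\nu_jN$ stars are replaced in this block in expectation, so $|D_j(\theta_j)|\le\nu_jN/2$. Also, by (b),
\[
\nu_j\le\sqrt{\rho\pi_j}=\frac{\alpha_j}{256T^2}.
\]
Apply~\eqref{eq:smooth} to the number of stars that a comparator replaces by $0$, and to the number that it replaces by $1$. Only comparators with $\sqrt{Q(C)}>\alpha_j$ contribute. Hence on the interval $I_j=[\theta_j-\alpha_j,\theta_j+\alpha_j]$ the function $D_j$ is Lipschitz with constant
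\[
\frac{e\,\nu_jN}{2\alpha_j}\le\frac N{128T^2}.
\]
There are at most $T$ blocks. So by~\eqref{eq:slope} the continuous function $W+D_0+\dots+D_j$ increases with slope at least $N/(128T)$ on $I_0\cap\dots\cap I_j$. By (a), its value at $\theta_j$ is $D_j(\theta_j)$.

Assume inductively that $|\theta_{i+1}-\theta_i|\le\alpha_i/(4T)$ for all $i<j$. The numbers $\alpha_i$ do not increase, so $I_0\cap\dots\cap I_j$ contains all points within $\alpha_j/(4T)$ of $\theta_j$. Therefore our function has a zero $\theta_{j+1}$ with
\[
|\theta_{j+1}-\theta_j|\le64T\nu_j\le\frac{\alpha_j}{4T}.
\]
This continues the induction and gives (a). By~\eqref{eq:smooth}, passing from $\theta_j$ to $\theta_{j+1}$ changes the expected number of stars on level $t_{j+1}$ by a factor between $1/e$ and $e$. Since $e^2<9$, we get (b).

\paragraph*{Fixing the random choices.}
We stop on a level $t'\in(T-s,T]$. Let $\theta,\nu,\pi$ be the final parameters. There were at most $s$ full blocks, so
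\[
\frac{\nu^2}{\pi}\ge\frac\rho{81}\,k^{-2\eps T}.
\]
In particular, $\nu\ge k^{-O(T)}$.

At most $Nk^T$ wires of level $t'$ are reachable from the stars, and the other wires are constant. Consider the incidence graph of wires and comparators, which has degree at most $2k$. The value of a wire depends only on the independent random variables attached to vertices within distance $O(T)$ from it. So this value is independent of all but $k^{O(T)}$ others. Hence both the mass and the number of stars on level $t'$ have variance at most $k^{O(T)}N$.

Let $c$ be a large multiple of $T$. By Chebyshev's inequality, some outcome has at least $\nu N/2$ stars and has mass within $\nu N/8$ of the original mass. Replacing at most $\nu N/4$ stars by constants, we restore the original mass exactly. The result is an $(N',p')$-configuration with $N'\ge\nu N/4\ge2$ and $p'=2p\pi$. Finally,
\[
\frac{p'}{N'^2}\le\frac{32\pi}{\nu^2}\cdot\frac p{N^2}\le k^{8s+2\eps T}\frac p{N^2}\le k^{20\eps t'}\frac p{N^2},
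\]
because $s\le\eps T$ and $T\le2t'$. \qed

\subsection{Proof of Lemma~\ref{lem:block} for Large $k$}\label{sec:large}

When many stars meet in a comparator, only one survives, but we get a choice of many outputs for it. We use this choice to make the next meeting happen on wires of small weight.

A \emph{stage} consists of a layer $\tau\le t+s$, rules for the layers between $t$ and $\tau$ (both excluded), an integer $u\le k$ and a number $\sigma$. A comparator of layer $\tau$ is \emph{ready} if it has at least $2u-1$ open outputs of weight at most $\sigma$. Let $m$ be the expected number of ready comparators. The \emph{value} of the stage is $m^2u/\sigma$. In the initial stage $\tau=t$, $u=1$ and $\sigma=\pi$, and we regard each star of $X$ as a ready comparator with one open output. Its value is $\mu^2/\pi$.

Given a stage, choose one number $\beta$ uniformly from $\{0,\dots,u-1\}$. Each ready comparator $B$ lists its first $2u-1$ open outputs of weight at most $\sigma$ as $w_0,\dots,w_{2u-2}$, starting from the largest. It draws its own uniform $\omega_B\in\{0,\dots,u-1\}$ and puts a star on $w_{\omega_B+\beta}$. The other comparators of layer $\tau$ replace their stars by $0$. In later layers a lone star is passed on. If two or more stars enter a comparator, we call this a \emph{collision}, and they are all replaced by $0$. The \emph{cost} of a collision is the total weight of the open outputs of this comparator.

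\begin{claim}
Fix the inputs of layer $\tau$, a ready comparator $B$, and a layer $\tau'>\tau$. Let $Z$ be the cost of the collision of the star of $B$ in layer $\tau'$, or $0$ if there is no such collision. Then $\E Z\le4\sigma/u$.
\end{claim}

\begin{proof}
Fix the numbers $\omega_{B'}$ for $B'\ne B$. Fix also the sum $\omega_B+\beta$, and thus the wire $w$ that gets the star of $B$. We show that the sum of $Z$ over all remaining values of $\beta$ is at most $2\sigma$. This is enough, since there are $2u-1$ choices of $w$ and each pair $(\omega_B,\beta)$ has probability $1/u^2$.

For $b\in\{0,1\}$, complete the configuration on level $\tau$ by setting $w$ to $b$ and all other stars to $0$. Call the result $Y^0_{\beta,b}$. Define $Y^1_{\beta,b}$ in the same way, with the other stars set to $1$. Increasing $\beta$ turns all these other stars into ones, so coordinatewise
\[
Y^0_{\beta,b}\le Y^1_{\beta,b}\le Y^0_{\beta+1,b}.
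\]
Say that a wire of level $\tau'$ \emph{switches at $(\beta,b)$} if the network gives it the value $0$ on $Y^0_{\beta,b}$ and $1$ on $Y^1_{\beta,b}$. By monotonicity, for each $b$ a wire switches for at most one $\beta$.

Suppose that for some $\beta$ the star of $B$ collides in layer $\tau'$, in a comparator with $a$ ones and $g\ge2$ stars. Setting the other $g-1$ stars all to $0$, or all to $1$, corresponds to two completions on level $\tau$ that lie between $Y^0_{\beta,b}$ and $Y^1_{\beta,b}$. So the outputs $a+b+1,\dots,a+b+g-1$ switch at $(\beta,b)$. For $b=0$ and $b=1$ together, these are all the open outputs. Thus each wire is counted in $Z$ for at most two values of $\beta$. All counted wires are reachable from $w$, so by~\eqref{eq:kraft} the sum is at most $2Q(w)\le2\sigma$.
\end{proof}

Call a collision \emph{cheap} if its cost is at most $16s\sigma/u$. By Markov's inequality and a union bound over the layers, a star ends in a collision that is not cheap with probability at most $1/4$. So one of two cases holds.

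\emph{Case 1: in expectation, at least $m/4$ stars reach level $t+s$.} Fix $\beta$ for which this remains true, and stop.

\emph{Case 2: in expectation, at least $m/2$ stars end in cheap collisions.} For a collision of $g$ stars, let $u'$ be the largest power of two with $3u'-2\le g$. Then $g<6u'$. If the collision is cheap, fewer than $u'$ open outputs have weight above
\[
\sigma'=\frac{16s\sigma}{uu'},
\]
so at least $2u'-1$ of them have weight at most $\sigma'$. There are at most $s\log(2k)$ choices for the layer $\tau'$ and the number $u'$. For one of them, the expected number of cheap collisions is at least $m/(12su'\log(2k))$. Fix $\beta$ for which this remains true. With the rules above for the layers before $\tau'$, we get a new stage $(\tau',u',\sigma')$. Its value is at least the old value divided by $2304s^3\log^2(2k)$.

Case 2 occurs at most $s$ times. When we stop, put $\pi'=\min(\sigma,\pi)$. Each step divides $\sigma$ by at most $k^2$, so $\pi'\ge\pi k^{-2s}$. All surviving stars have weight at most $\pi'$, and
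\[
\frac{\mu'^2}{\pi'}\ge\frac{m^2}{16\sigma}\ge\frac{1}{16k\,\bigl(2304s^3\log^2(2k)\bigr)^s}\cdot\frac{\mu^2}\pi\ge k^{-2}\,\frac{\mu^2}\pi
\]
if $k$ is large in terms of $s$. This suffices for $s\ge2/\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:block} for $k=2$}\label{sec:two}

Here we cannot afford to lose a constant factor per layer, so we argue differently. For a wire on level $\tau$ let $R(w)=Q(w)+\pi2^{t-\tau}$. This is a weight function, and along the paths of the stars it lies in $[\pi2^{-s},2\pi]$.

Fix $X$ with $N\ge1$ stars. Give the stars independent uniform values in $(0,1)$ and run the network. The set of wires that carry these values depends only on $X$. Call a comparator \emph{double} if it has two inputs from this set, and let $D$ be the number of double comparators in our $s$ layers.

Choose a star $i$ uniformly, and let $z$ be the wire of level $t+s$ that receives its value. At a double comparator the sum of $\log R$ over the two outputs is smaller by at least $2$ than the sum over the two inputs, by the AM--GM inequality. Elsewhere $R$ does not increase. Therefore
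\begin{equation}\label{eq:double}
\E\log R(z)\le\log(2\pi)-2D/N .
\end{equation}

Let $y$ be the completion of $X$ in which exactly the stars with larger values than $i$ are set to $1$. Let $y'$ be obtained from $y$ by raising $i$ to $1$. Raising one star changes one wire on each level, and these wires form a path. Let $m_+$ be the number of stars whose raising in $y$ changes $z$. Let $m_-$ be the number of stars whose lowering in $y'$ changes $z$.

Given $y$ and $z$, the star $i$ is uniform among the $m_+$ stars just counted. Trace their paths backwards from $z$. The step is forced at a comparator that is not double. It is also forced at the smaller output of a double comparator, since then the other input equals $1$ on $y$. So the paths form a binary tree that branches only at larger outputs of double comparators. The average depth of a leaf in a binary tree is at least the logarithm of the number of leaves. Hence $\E\log m_+$ is at most the expected number of such outputs on the path of $i$, which is $D/N$. Symmetrically, $\E\log m_-\le D/N$. Together with~\eqref{eq:double} this gives
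\[
\E\log\bigl(m_+m_-R(z)\bigr)\le\log(2\pi).
\]
Put $F_\pm=1/\bigl(m_\pm\sqrt{R(z)}\bigr)$. By the AM--GM and Jensen inequalities, $\E[F_++F_-]\ge2/\sqrt{2\pi}$. Now average over $X$. The roles of $0$ and $1$ are symmetric, so we may assume that $\E[NF_+]\ge\mu/\sqrt{2\pi}$.

Call a wire \emph{accessible} for a completion if raising one star changes this wire. Set each star independently to $0$ with probability $v$, and to $1$ otherwise. Let $A(v)$ be the expected sum of $R(w)^{-1/2}$ over the accessible wires of level $t+s$. Conditioning on the value $v$ of the star $i$, we get
\[
\E[NF_+]=\int_0^1A(v)\,\frac{dv}v .
\]
Since $F_+\le2^{s/2}/\sqrt\pi$, the values $v<2^{-s-2}$ contribute at most $\mu/(4\sqrt\pi)$. Hence $A(v)\ge\mu/\bigl(3(s+2)\sqrt\pi\bigr)$ for some $v$.

For this $v$ we use the following rules. Layer $t+1$ first replaces each star by $1$ with probability $1-v$. After that, whenever two stars meet, one of them is replaced by $0$. By induction on the level, the stars occupy exactly the accessible wires. Split $[\pi2^{-s},2\pi]$ into $s+1$ ranges $[\sigma/2,\sigma]$, and take the range of values of $R$ that contributes most to $A(v)$. For $\pi'=\min(\sigma,\pi)$ we obtain
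\[
\frac{\mu'^2}{\pi'}\ge\frac1{18(s+2)^4}\cdot\frac{\mu^2}\pi,
\]
which suffices for large $s$. \qed

\section{Median Network Construction}\label{sec:upper}

\subsection{Proof Strategy}

Each layer has a \emph{core}, whose comparators receive almost equally many zeros and ones. Their middle outputs go to a smaller core in the next layer. The other outputs are mostly zeros on one side and mostly ones on the other. They go to \emph{shells}, whose job is to collect the exceptions and return them to the core.

Let $\ell$ be a large integer, let $c_0$ be an absolute constant chosen below, and let $q$ be a power of two that is large in terms of both. Put
\[
a=q^\ell,\qquad\Gamma=q^{c_0},\qquad K=a^7\Gamma^3=q^m,\qquad J=\frac K{qa^2}=\frac{a^5\Gamma^3}q .
\]
The comparators have arity $K$, and the core shrinks by a factor $a^2$ per layer. We write $f\lesssim g$ if $f\le q^cg$ for an absolute constant $c$ that does not depend on $\ell$ or $c_0$. As $q$ is large, this notation absorbs any factor that depends only on $m$. We take $c_0\ge1$ larger than all the constants $c$ that appear below.

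\subsection{Distributing Sorted Lists}

\begin{lemma}\label{lem:wiring}
Let $M$, $j\le K$ and $G\le M$ be powers of $q$, possibly equal to $1$. The entries of $M$ lists of length $j$ can be distributed among $M/G$ targets, with each target getting $G$ entries of each position, so that the following holds. Let $b,x_1,\dots,x_M\in\{0,\dots,j\}$, mark the first $x_B$ entries of list $B$, and let $y_C$ be the number of marked entries sent to target $C$. Then for $p=2,3$,
\[
\avg_C|y_C-\bar y|^p\lesssim G^p\avg_B|x_B-b|^{p-1},
\]
where $\bar y$ is the average of the numbers $y_C$.
\end{lemma}

\begin{proof}
Let $j=q^e$. Label the positions by strings $z_1\dots z_e$ of base-$q$ digits in lexicographic order. Take the permutations from Theorem~\ref{thm:ram}, and send the entry $z_1\dots z_e$ of list $B$ to the \emph{slot} $\Pi_{z_1}\cdots\Pi_{z_e}(B)$. A target is a group of $G$ slots.

Marking the first $b$ entries of all lists gives each target the same number of marks. So we may count instead, with the appropriate sign, the entries between positions $b$ and $x_B$. Split the lists with $x_B\ne b$ into at most $2(m+1)$ classes, according to the sign of $x_B-b$ and the integer $h$ with $q^{h-1}<|x_B-b|\le q^h$. By the triangle inequality it is enough to treat one class $S$.

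The counted entries of a list from $S$ form an interval inside a common window of $q^h$ positions. Call an interval of length $q^i$ \emph{aligned} if it is obtained by fixing the first $e-i$ digits. Split each of our intervals into aligned ones, using at most $2q$ of each length.

Fix $i$. The window contains at most $q^{h-i}$ aligned intervals $I$ of length $q^i$. Let $S_I$ be the set of lists that use $I$. These lists contribute to the slots the vector $\Pi H^i1_{S_I}$, where $\Pi$ is a permutation matrix depending on $I$. After subtracting the mean, this vector has squared norm at most $(4q)^i|S_I|$. By the Cauchy--Schwarz inequality, the sum of these centered vectors has squared norm at most
\[
q^{h-i}(4q)^i\sum_I|S_I|\lesssim q^h|S| .
\]
Summing over $i$ and grouping the slots into targets, we get $\sum_C|y_C-\bar y|^2\lesssim Gq^h|S|$. A target gets at most $Gq^h$ entries from the window, so also $\sum_C|y_C-\bar y|^3\lesssim G^2q^{2h}|S|$. It remains to divide by $M/G$.
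\end{proof}

\subsection{Constructing the Network}

A layer with parameter $N$ consists of a core with $N$ comparators and, for each $\lambda=q,q^2,\dots$ up to $Na^5$, a \emph{low shell} and a \emph{high shell} of \emph{ratio} $\lambda$, with $N\lambda$ comparators each.

We view the outputs of a low shell comparator as a list that starts from the largest output, and we call a $1$ in this list an \emph{error}. In a high shell the list starts from the smallest output, and an error is a $0$. A core comparator gives two lists, both starting from the middle. The lower half of its outputs is treated as in a low shell, and the upper half as in a high shell. By a \emph{source} we mean a shell, or one of the two halves of the core. The halves of the core have ratio $1$. In every list the errors come first.

The next layer has parameter $N'=N/a^2$. We describe the wiring of the low sources, and the high ones are wired symmetrically. Consider a source of ratio $\lambda$, and let $\lambda'\in\{1,q,q^2,\dots\}$ be such that
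\[
j=J\lambda'/\lambda
\]
lies between $1$ and $K$. If $\lambda'=1$, positions $1,\dots,j$ of all lists go to the new core. If $\lambda'>1$, the positions in $(j/q,j]$ go to the new low shell of ratio $\lambda'$. In this way each position gets exactly one destination. If $\lambda'>N'a^5$, then the destination does not exist, and these wires are \emph{retired}: they are never used again.

The entries are distributed among the comparators of the destination by Lemma~\ref{lem:wiring}, with
\[
G=\frac{N\lambda}{N'\lambda'}=\frac K{qj}.
\]
Positions up to $j$ that are absent or sent elsewhere are left blank. For $j=K$ we have $G=1/q$. In this case we first split each list into $q$ lists according to the residue of the position modulo $q$, and then use the lemma with $G=1$.

A comparator receives at most $K/q$ wires from each of at most $2(m+1)$ sources, so at most $K$ wires in total. Its remaining inputs are constants: zeros in low shells, ones in high shells, and equally many of each in the core. By symmetry, we add as many zeros as ones, and we retire as many low wires as high ones.

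We may assume that $n$ is even, adding a constant $0$ otherwise. In the first layer, $N$ is the least power of $a^2$ with $N\ge n$. Each core comparator gets either two input variables or none, and all other inputs of the layer are constants as above. We add layers until $N=1$.

\subsection{Bounding the Errors}

Fix an input with $n/2-1$ or $n/2$ ones. For a core comparator $B$, let $\delta_B$ be its number of ones minus $K/2$. For a list $B$, let $x_B$ be its number of errors.

\begin{lemma}\label{lem:invariant}
No retired wire carries an error, and every layer has the following properties.
\begin{enumerate}
\item[(i)] For the core there is an integer $b$ with $|b|\le J/2$ such that
\[
\avg|\delta_B-b|^2\le\Gamma^2a^8,\qquad\avg|\delta_B-b|^3\le\Gamma^3a^{14}.
\]
\item[(ii)] In a shell of ratio $\lambda$, if $b$ is an integer nearest to $\avg x_B$, then
\[
\avg x_B\le\frac{a^5}{\lambda^2},\qquad\avg|x_B-b|\le\frac{\Gamma a^4}{\lambda^2},\qquad\avg|x_B-b|^2\le\frac{a^7}{\lambda^3}.
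\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the first layer $|\delta_B|\le1$ and the shells have no errors. Assume that (i) and (ii) hold for some layer. In a half of the core we have $x_B=\max(\pm\delta_B,0)$, and the bounds of (i) hold for $x_B$ with the center $\max(\pm b,0)$. In a shell, $b\le2\avg x_B$. So every source of ratio $\lambda$ has an integer center $b$ with
\begin{equation}\label{eq:source}
0\le b\le\frac J{2\lambda},\qquad\avg|x_B-b|\le\frac{\Gamma a^4}{\lambda^2},\qquad\avg|x_B-b|^2\le\frac{\Gamma^2a^8}{\lambda^3}.
\end{equation}

For one source and one destination, let $y_C$ be the number of errors sent to the comparator $C$. We bound the mean of $y_C$ and its moments about the mean. Adding up at most $2(m+1)$ sources preserves all bounds of the form $\lesssim$. So does replacing the mean of the sum by a nearest integer, since this at most doubles the distance to any integer.

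\emph{The new shells.} Let $\lambda'>1$, and let $\sigma$ be the fraction of lists in the source with $x_B>j/q$. We have $j/q\ge J/\lambda\ge2b$, so
\[
\sigma\lesssim j^{-p}\avg|x_B-b|^p\qquad(p=2,3).
\]
Clearly $\bar y\le K\sigma$. To apply Lemma~\ref{lem:wiring}, mark the errors together with the initial blank positions, and take the number of these blank positions as the center. The extra marks add the same amount to every $y_C$. At most a fraction $\sigma$ of the lists differ from the center, so
\[
\avg|y_C-\bar y|^2\lesssim K^2\sigma/j .
\]
Now substitute $K=a^7\Gamma^3$ and $j=a^5\Gamma^3\lambda'/(q\lambda)$. If the source is a half of the core, the two bounds of (i) give
\[
\bar y\lesssim\frac{a^5}{\Gamma\lambda'^2},\qquad
\avg|y_C-\bar y|^2\lesssim\min\Bigl(\frac{a^7}{\Gamma\lambda'^3},\ \frac{a^8}{\Gamma^3\lambda'^4}\Bigr).
\]
If the source is a shell, the last bound of (ii) gives
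\[
\bar y\lesssim\frac{a^4}{\Gamma^3\lambda'^2},\qquad
\avg|y_C-\bar y|^2\lesssim\frac{a^6}{\Gamma^3\lambda'^3}.
\]
In both cases $\avg|y_C-\bar y|\lesssim a^4/\lambda'^2$. In the first case this follows from the Cauchy--Schwarz inequality, and in the second from $\avg|y_C-\bar y|\le2\bar y$. Each estimate has a factor $\Gamma$ to spare, so (ii) follows.

The bound on the mean does not use the existence of the destination. It shows that at most $N'a^5/\lambda'$ errors are directed to a shell of ratio $\lambda'$. For $\lambda'>N'a^5$ this is less than $1$, so the retired wires carry no errors.

\emph{The new core.} Here $G=a^2\lambda$. Apply Lemma~\ref{lem:wiring} to the numbers $\min(x_B,j)$, which are at least as close to $b$ as the numbers $x_B$. By~\eqref{eq:source},
\[
\avg|y_C-\bar y|^2\lesssim a^4\lambda^2\cdot\frac{\Gamma a^4}{\lambda^2}=\Gamma a^8,\qquad
\avg|y_C-\bar y|^3\lesssim a^6\lambda^3\cdot\frac{\Gamma^2a^8}{\lambda^3}=\Gamma^2a^{14}.
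\]
The number $\delta_C$ is the sum of $y_C$ over the low sources minus the sum over the high ones. This proves the moment bounds of (i), where $b$ is an integer nearest to $\avg\delta_C$.

It remains to bound $b$. We have added equally many zeros and ones, and we have retired equally many. So the number of ones in the new layer is still half the number of its wires, or one less. The low shells contain at most $\sum_{\lambda'\ge q}N'a^5/\lambda'\le N'a^5$ errors in total, and so do the high shells. Hence $|\avg\delta_C|\le a^5+1$, and $|b|\le J/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We reach $N=1$ after at most $\log_{a^2}n+2$ layers. The last of them has $2h\le K(1+4a^5)\le K^2$ wires. Sort them in depth $16$ by Theorem~\ref{thm:pp}. As we have just seen, they contain $h$ ones if the input has $n/2$ ones, and $h-1$ ones if the input has $n/2-1$. So the $h$th largest of them is the median.

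Given $k$, let $q$ be the largest power of two with $q^m\le k$. Then
\[
\log_{a^2}k\le\frac{7\ell+3c_0}{2\ell}\cdot\frac{\log(2q)}{\log q},
\]
which is at most $7/2+\eps$ if we first take $\ell$ large and then $k$ large. For fixed $k$ the layers have polynomial size, and they are constructible by Theorem~\ref{thm:ram}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For large arity, the leading constant in the depth of median networks lies between $3$ and $7/2$. We have not determined it exactly. Our construction selects the median but does not sort, and it needs a very large $k$. It would be interesting to know whether sorting has a strictly larger constant than selection.

Theorem~\ref{thm:lower} leaves out the arities $3\le k<k_0$. The only missing part for them is Lemma~\ref{lem:block}. Finally, our adversary relies on the fact that a comparator network never copies a value. The same bound for arbitrary $\MAJ_k$-circuits would show that Valiant's construction is asymptotically optimal for large $k$.

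\end{document}
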